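\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\bad}{\mathbf{Bad}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\cent}{\mathrm{cent}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\KKK}{\mathcal{K}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RRR}{\mathbf{R}}
\newcommand{\vr}{\mathbf{r}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremBH}{Theorem BH}
\newtheorem*{definition}{Definition}

\begin{document}

\title{Cantor-winning sets via a weighted count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Badziahin and Harrap
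that \textit{Cantor-winning} sets have maximal Hausdorff dimension and are
preserved by countable intersections and by bi-Lipschitz homeomorphisms. The
dimension bound comes from one weighted count in a finite tree, with no
extraction of a regular Cantor subset, no construction of a measure and no
game. As an application of the same count, we remove a growth condition from
their dimension theorem for generalised Cantor sets.
\end{abstract}

\section{Introduction}

\subsection{Badly approximable sets and Cantor-winning sets}

The set $\bad$ of real numbers $x$ for which $\inf_{q\in\NN}q\,||qx||>0$ is
Lebesgue null, yet by a theorem of Jarn\'ik it has Hausdorff dimension one.
Schmidt~\cite{schmidt} strengthened this by placing $\bad$ in his class of
winning sets, where full dimension persists under intersections and
bi-Lipschitz changes of coordinates. Several relatives of $\bad$ were first
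handled by a different tool, the \textit{generalised Cantor sets} which arose
in the proof of Schmidt's conjecture~\cite{BPV} and were formalised by
Badziahin \& Velani~\cite{BV}.

Badziahin \& Harrap~\cite{BH} used these Cantor sets to define a class with the
same virtues as Schmidt's. Their main result, on which their Diophantine
applications rest, is the following. It comprises Theorems 8, 9 and 10
of~\cite{BH} (we follow the numbering of the arXiv version). The terminology
is recalled in Sections \ref{sec_split}~--~\ref{sec_win}.

\begin{theoremBH}
Let $(X,\SSS,U,f)$ be a splitting structure on a complete metric space, let
$B\subset X$ be a ball and let $\epsilon_0>0$.
\begin{itemize}
\item[\rm(W1)] If $X$ satisfies {\rm(S4)} and $E$ is
$\epsilon_0$-Cantor-winning on $B$, then
$$\dim(E\cap A_\infty(B))=\dim A_\infty(B).$$
\item[\rm(W2)] If $E_1,E_2,\ldots$ are $\epsilon_0$-Cantor-winning on $B$, then
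so is $\bigcap_i E_i$.
\item[\rm(W3)] Suppose that $X$ satisfies {\rm(S5)} and that $A_\infty(b)=b$
for every ball $b$. If $\phi:X\to X$ is a bi-Lipschitz homeomorphism and $E$ is
$\epsilon_0$-Cantor-winning on $B$, then $\phi(E)$ is
$\epsilon_0$-Cantor-winning on every ball $B'\subset\phi(B)$.
\end{itemize}
In particular, the class of $\epsilon_0$-Cantor-winning sets is closed under
countable intersections and, under the hypotheses of {\rm(W3)}, under
bi-Lipschitz homeomorphisms.
\end{theoremBH}

The difficult part is (W1). Its proof in~\cite{BH} first computes
$\dim A_\infty(B)$ by a covering argument. It then quotes Proposition~3
of~\cite{BV}, the technical core of that paper, to find a \textit{local} Cantor
subset in which every ball keeps at least half of its children. Lastly it
builds a measure on this subset and applies the Mass Distribution Principle.
In doubling spaces there is a second route: Badziahin, Harrap, Nesharim \&
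Simmons \cite[Theorem~3.4]{BHNS} identify Cantor-winning sets with winning sets
of the potential game of~\cite{FSU}, after which one needs a dimension theorem
for that game (see~\cite{BHNS} and \cite[Theorem~5.5]{BFS}). The aim of this
paper is to prove Theorem~BH directly from the definitions. The only outside
fact we use is K\"onig's lemma: an infinite rooted tree in which every vertex
has finitely many children has an infinite branch.

\subsection{The idea of the proof}

Given a cover of a generalised Cantor set, run the Cantor construction again
and discard the balls of the cover as well. The construction must now die out,
so only finitely many balls ever survive. Weight the balls so that the children
of each ball pay both for that ball and for everything it removes. Adding this
up over the finitely many survivors shows that the cover weighs at least as
much as the initial ball (Lemma~\ref{lem_count}). This is already a lower bound
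for Hausdorff dimension.

The one other ingredient is that an arbitrarily small constant may be inserted
into the definition of a Cantor-winning set (Lemma~\ref{lem_small}). Each of
(W1)~--~(W3) then comes from a suitable choice of this constant.

The argument has several precursors. The count is a weighted sum of the
inequalities by which non-emptiness is proved in \cite[Theorem~3]{BV}, and
summing such inequalities against weights is the device of Golod \&
Shafarevich~\cite{GS}. For a regular tree with geometric weights, the
hypothesis of Lemma~\ref{lem_count} is Miller's condition for a subshift to be
non-empty~\cite{miller}, in the form given by Rosenfeld \& Shen
\cite[Theorem~1]{RS}. Their potential argument for the existence of a branch
can also be adapted to prove the lemma. Sets of small dimension are used as
obstacles in an example in~\cite{BHNS}, and sharing a summable budget, as we do
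for (W2), is familiar from the potential game~\cite{BFS}. Our proof of (W3) is
a condensed form of the one in~\cite{BH}. The main simplification offered here
is the observation that, once the cover is included, the elementary count for
non-emptiness proves the whole dimension theorem.

\section{Splitting structures and their trees}\label{sec_split}

Throughout, $X$ is a complete metric space, $\dim$ is Hausdorff dimension and
$\dim\emptyset=0$. A ball comes with a specified centre and positive radius,
and is closed unless stated otherwise.

A \textit{splitting structure} $(X,\SSS,U,f)$ consists of an infinite set
$U\subset\NN$ closed under products and exact quotients, a completely
multiplicative function $f:U\to\NN$ and, for each ball $B$ and each $u\in U$, a
collection $\SSS(B,u)$ of balls of radius $\rad(B)/u$ contained in $B$, such
that
\begin{itemize}
\item[(S1)] $\#\SSS(B,u)=f(u)$;
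\item[(S2)] distinct members of $\SSS(B,u)$ have centres at least $2\,\rad(B)/u$
apart, so the corresponding open balls are disjoint;
\item[(S3)] $\SSS(B,uv)=\bigcup_{b\in\SSS(B,u)}\SSS(b,v)$ for all $u,v\in U$.
\end{itemize}
Since $f(uv)=f(u)f(v)$, the union in (S3) is disjoint. The model examples are
the subdivision of cubes in $\RR^N$ and of balls in $\QQ_p^N$. Two packing
conditions on $X$ will be assumed only where indicated.
\begin{itemize}
\item[(S4)] There is a constant $C(X)$ such that, in any family of balls of
radius $r$ whose open balls are disjoint, at most $C(X)$ members meet a given
ball of radius $r$.
\item[(S5)] For each $K>1$ there is a constant $C(K,X)$ such that, in any
disjoint family of open balls of radius $r$, at most $C(K,X)$ members meet a
given ball of radius $Kr$.
\end{itemize}

\noindent{\bf Remark.} Contact along the boundary counts in (S4). The wording
in~\cite{BH} mentions only the open balls, but this is the sense in which the
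condition is applied there; see the proofs of Theorem~3 and Lemma~1 of that
paper.

\medskip
Fix a ball $B$ and a sequence $\RRR=(R_n)_{n\ge0}$ in $U\setminus\{1\}$, and put
$P_n:=R_0\cdots R_{n-1}$, with $P_0:=1$. The tree $\TTT(B,\RRR)$ has root $B$,
and a vertex $b$ of level $n$ has the set of children $\SSS(b):=\SSS(b,R_n)$.
Its $n$-th level, for $n\ge1$, is $\SSS(B,P_n)$. We write $R$ in place of $\RRR$
when the sequence is constant. A \textit{branch} is an infinite path
$b_0=B,b_1,b_2,\ldots$ away from the root, and its \textit{limit} is the unique
point of $\bigcap_n b_n$. Let
$$
A_u(B):=\bigcup_{b\in\SSS(B,u)}b,\qquad A_\infty(B):=\bigcap_{u\in U}A_u(B).
$$
For every $\RRR$, \textit{the set $A_\infty(B)$ is the set of limits of
branches}, and so it equals $\bigcap_{n\ge1} A_{P_n}(B)$ as in~\cite{BH}.
Indeed, if $x$ lies in a ball of every level then the vertices containing $x$
form an infinite subtree, which has a branch by K\"onig's lemma. Conversely, by
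(S3) each ball $b_n$ of a branch contains a member of $\SSS(B,P_nu)$ and
therefore meets $A_u(B)$. As $A_u(B)$ is closed, it contains the limit.

\section{Generalised Cantor sets}\label{sec_cantor}

Let $\vr=(r_{m,n})_{0\le m\le n}$ be non-negative real numbers. Starting from
$\BBB_0:=\{B\}$, form the collection $\BBB_{n+1}$ of \textit{survivors} of
level $n+1$ as follows: take all children of the balls in $\BBB_n$, and for
each $m\le n$ allow each $b\in\BBB_m$ to remove at most $r_{m,n}$ of those
descended from it. Any set $\bigcap_n\bigcup_{b\in\BBB_n}b$ obtained in this way
is a \textit{$(B,\RRR,\vr)$-Cantor set}.

It is convenient to record all the removals at once. A \textit{scheme} $L$
assigns to each vertex $b$ a set $L(b)$ of proper descendants of $b$, and
$L_k(b)$ denotes the part of $L(b)$ lying $k$ levels below $b$. A finite or
infinite path $b_0,b_1,\ldots$ from the root is \textit{admissible} if
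$b_n\notin L(b_m)$ whenever $m<n$. Let $\KKK(L)\subset A_\infty(B)$ be the set
of limits of admissible branches.

The $(B,\RRR,\vr)$-Cantor sets are precisely the sets $\KKK(L)$ for which
$\#L_k(b)\le r_{m,m+k-1}$ whenever $b$ has level $m$. To pass from a
construction to a scheme, let $L(b)$ consist of the balls removed by $b$. To
pass back, let each survivor $b$ remove those members of $L(b)$ which are still
present. Either way the survivors are the endpoints of the finite admissible
paths, and K\"onig's lemma, applied as above, shows that the two limit sets
agree.

We now come to the key estimate. For a set $\CCC$ of vertices and a weight
function $w$ we write $w(\CCC):=\sum_{b\in\CCC}w(b)$.

\begin{lemma}\label{lem_count}
Let $L$ be a scheme and let $w$ be a positive function on the vertices such
that
\begin{equation}\label{eq_pay}
w(\SSS(b))\ge w(b)+w(L(b))\qquad\mbox{for every vertex }b.
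\end{equation}
If every admissible branch has a vertex in $\CCC$, then $w(\CCC)\ge w(B)$.
\end{lemma}

\begin{proof}
Let $\GGG$ be the set of endpoints of finite admissible paths having no vertex
in $\CCC$. By K\"onig's lemma, $\GGG$ is finite. The root, and each child of a
member of $\GGG$, lies in $\CCC$, in $\GGG$, or in $L(b)$ for some $b\in\GGG$.
Hence
$$
w(B)+\sum_{b\in\GGG}w(\SSS(b))\;\le\;
w(\CCC)+\sum_{b\in\GGG}\big(w(b)+w(L(b))\big).
$$
The sum on the left is finite, and by~\eqref{eq_pay} it is at least the sum on
the right.
\end{proof}

\section{Cantor-winning sets}\label{sec_win}

\begin{definition}
A set $E\subset X$ is \textbf{$\boldsymbol\epsilon_{\mathbf 0}$-Cantor-winning
on $\mathbf B$} if, for each $\epsilon\in(0,\epsilon_0)$ and all sufficiently
large $R\in U$, it contains a $(B,R,\vr)$-Cantor set with
$r_{m,n}=f(R)^{(n-m+1)(1-\epsilon)}$. It is
\textbf{$\boldsymbol\epsilon_{\mathbf 0}$-Cantor-winning} if this holds for
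every ball $B$.
\end{definition}

\begin{lemma}\label{lem_small}
A set $E$ is $\epsilon_0$-Cantor-winning on $B$ if and only if, for all
$\epsilon\in(0,\epsilon_0)$, all $R\in U$ with $f(R)\ge2$ and all $\eta>0$,
there is a scheme $L$ on $\TTT(B,R)$ such that
\begin{equation}\label{eq_small}
\KKK(L)\subset E\qquad\mbox{and}\qquad
\#L_k(b)\le\eta\,f(R)^{k(1-\epsilon)}\quad\mbox{for all }b,k.
\end{equation}
\end{lemma}

\begin{proof}
For sufficiency take $\eta=1$. Values of $R$ with $f(R)=1$ impose no condition,
since then $r_{0,0}=1$ and the only ball of level one may be removed.

For necessity fix $\epsilon'\in(\epsilon,\epsilon_0)$ and apply the definition
to $\epsilon'$ and $R^j$, with $j$ large. The levels of $\TTT(B,R^j)$ are the
levels $0,j,2j,\ldots$ of $\TTT(B,R)$. Putting $L(b):=\emptyset$ on the other
levels, we obtain a scheme on $\TTT(B,R)$ with the same set
$\KKK(L)\subset E$. In this tree $L_k(b)$ is empty for $k<j$, while for $k\ge j$
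$$
\#L_k(b)\le f(R)^{k(1-\epsilon')}\le
f(R)^{-j(\epsilon'-\epsilon)}\cdot f(R)^{k(1-\epsilon)}.
$$
The first factor on the right is at most $\eta$ once $j$ is large enough.
\end{proof}

\subsection{Hausdorff dimension}

\begin{proof}[Proof of {\rm(W1)}]
If $f\equiv1$ then $A_\infty(B)$ is a point and there is nothing to prove.
Otherwise fix any $R\in U$ with $f(R)\ge2$, and write $f(R)=R^d$ and
$\rho:=\rad(B)$. The $n$-th level of $\TTT(B,R)$ covers $A_\infty(B)$ by
$R^{nd}$ balls of radius $\rho R^{-n}$, so $\dim A_\infty(B)\le d$.

Fix $0<\epsilon<\min\{\epsilon_0,1\}$ and any $s$ with $d(1-\epsilon)<s<d$.
Choose $\eta>0$ so small that
$$
R^{d-s}\ge1+\eta\sum_{k\ge1}R^{k(d(1-\epsilon)-s)},
$$
and take $L$ as in~\eqref{eq_small}. Then~\eqref{eq_pay} holds when each vertex
of level $n$ is given the weight $R^{-ns}$.

Let $E\cap A_\infty(B)$ be covered by balls $V_i$ of radii $\rho_i\le\rho$, and
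define $n_i\ge0$ by $\rho R^{-n_i-1}<\rho_i\le\rho R^{-n_i}$. By (S2) and (S4),
at most $C(X)$ vertices of level $n_i$ meet $V_i$. Let $\CCC$ consist of these
vertices, for all $i$. The limit of an admissible branch $(b_n)$ lies in some
$V_i$, and then $b_{n_i}\in\CCC$. Lemma~\ref{lem_count} therefore gives
$$
1\le w(\CCC)\le C(X)\sum_iR^{-n_is}\le C(X)\,(R/\rho)^s\sum_i\rho_i^s.
$$
Thus $\dim(E\cap A_\infty(B))\ge s$, and we let $s\to d$.
\end{proof}

\subsection{Countable intersections}

\begin{proof}[Proof of {\rm(W2)}]
Given $\epsilon$, $R$ and $\eta$ as in Lemma~\ref{lem_small}, take a scheme
$L^{(i)}$ for $E_i$ with constant $2^{-i}\eta$, and put
$L(b):=\bigcup_{i\ge1}L^{(i)}(b)$. A branch admissible for $L$ is admissible
for every $L^{(i)}$, so $L$ satisfies~\eqref{eq_small} for $\bigcap_iE_i$.
\end{proof}

\subsection{Images under bi-Lipschitz maps}

\begin{proof}[Proof of {\rm(W3)}]
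Let $K$ be a Lipschitz constant for both $\phi$ and $\phi^{-1}$, let
$\rho,\rho'$ be the radii of $B,B'$, and fix $\epsilon$, $R$ and $\eta$ as in
Lemma~\ref{lem_small}. Call $b\in\TTT(B,R)$ and $b'\in\TTT(B',R)$
\textit{neighbours} if they have the same level $n$ and $\phi(b)$ meets $b'$.
In that case $\cent(b')$ is within $(\rho'+K\rho)R^{-n}$ of $\phi(\cent(b))$,
and $\cent(b)$ is within $(\rho+K\rho')R^{-n}$ of $\phi^{-1}(\cent(b'))$. By
(S2) and (S5), a vertex of either tree has at most $M$ neighbours, where
$$
M:=\max\{C(1+K\rho/\rho',X),\;C(1+K\rho'/\rho,X)\}.
$$
Take a scheme $L$ for $E$ with constant $\eta/M^2$. Let $L'(b')$ consist of
those proper descendants of $b'$ which have a neighbour in $L(b)$ for some
neighbour $b$ of $b'$. Then $\#L'_k(b')\le\eta f(R)^{k(1-\epsilon)}$.

Let $y$ be the limit of a branch $(b'_n)$ admissible for $L'$. The point
$\phi^{-1}(y)$ lies in $B=A_\infty(B)$, so it is the limit of a branch $(b_n)$,
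and $b_n,b_n'$ are neighbours for every $n$. This branch is admissible for $L$,
because $b_n\in L(b_m)$ would force $b'_n\in L'(b'_m)$. Hence
$\phi^{-1}(y)\in E$, and so $\KKK(L')\subset\phi(E)$.
\end{proof}

Every ball $B'$ lies in $\phi(B)$ for some ball $B$, so the last sentence of
Theorem~BH follows too. This completes the proof of the theorem.

\section{An application to non-constant splittings}

This section is not needed for Theorem~BH. It shows that
Lemma~\ref{lem_count} also yields the general dimension bound from which (W1)
was originally deduced, and does so under weaker hypotheses.

\begin{theorem}\label{th_general}
Let $X$ satisfy {\rm(S4)} and let $\KKK$ be a $(B,\RRR,\vr)$-Cantor set such
that $f(R_n)\ge2$ and
\begin{equation}\label{eq_general}
r_{m,n}\prod_{i=m}^n\frac4{f(R_i)}\le1\qquad\mbox{for all }0\le m\le n.
\end{equation}
Then, with $d:=\dim A_\infty(B)$,
$$
\dim\KKK\ge\liminf_{n\to\infty}\,(d-\log_{R_n}2).
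$$
\end{theorem}

\noindent{\bf Remark.} Both \cite[Theorem~4]{BV}, where $X=\RR$, and
\cite[Theorem~5]{BH} require the \textit{sum} over $m$ of the left hand sides
of~\eqref{eq_general} to be at most $1$. The latter also restricts the growth
of $R_n$, and the remark following it raises the question of whether this
restriction is necessary. Theorem~\ref{th_general} shows that it is not.

\begin{proof}
Rescale so that $\rad(B)=1$. The proof of (W1), applied to $E=X$, shows that
$f(u)=u^d$ whenever $f(u)\ge2$. Write $\KKK=\KKK(L)$ and give each vertex of
level $n$ the weight $2^n/f(P_n)$. Then $w(\SSS(b))=2w(b)$,
and~\eqref{eq_general} gives $w(L_k(b))\le2^{-k}w(b)$. Thus~\eqref{eq_pay}
holds.

Let $0<s<\liminf_n(d-\log_{R_n}2)$; if there is no such $s$ we are done. Since
$2\le R_i^{d-s}$ for all large $i$, we have $2^n\ll P_{n-1}^{d-s}$ for $n\ge1$.
Given a ball $V$ of radius $\rho\le1/(3R_0)$, choose $n\ge1$ and a power
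$u=R_0^j$, $j\ge1$, such that
$$
P_n^{-1}<\rho\le P_{n-1}^{-1},\qquad (R_0u)^{-1}<3\rho\le u^{-1}.
$$
Let $\CCC_V$ be the set of vertices of level $n$ meeting $V$. They lie in the
concentric ball $3V$, and splitting them by $u$ produces $f(u)\cdot\#\CCC_V$
members of $\SSS(B,P_nu)$. By (S3), each of these belongs to $\SSS(a,P_n)$ for
some $a\in\SSS(B,u)$ meeting $3V$, and by (S4) there are at most $C(X)$ such
$a$. Hence $f(u)\cdot\#\CCC_V\le C(X)f(P_n)$, and so
$$
w(\CCC_V)\le C(X)\,2^nu^{-d}\ll\rho^{s-d}\rho^d=\rho^s,
$$
with an implied constant independent of $V$. If such balls $V_i$ cover $\KKK$,
then Lemma~\ref{lem_count} applies to $\bigcup_i\CCC_{V_i}$ and gives
$\sum_i\rad(V_i)^s\gg1$. Therefore $\dim\KKK\ge s$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH}
D. Badziahin, S. Harrap, Cantor-winning sets and their applications.
{\it Advances in Math.}, V. 318, pp. 627 -- 677, 2017. arXiv:1503.04738.

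\bibitem{BHNS}
D. Badziahin, S. Harrap, E. Nesharim, D. Simmons, Schmidt games and Cantor
winning sets. {\it Ergodic Theory Dynam. Systems}, V. 45(1), pp. 71 -- 110,
2025. arXiv:1804.06499.

\bibitem{BPV}
D. Badziahin, A. Pollington, S. Velani, On a problem in simultaneous
Diophantine approximation: Schmidt's conjecture. {\it Annals of Math.},
V. 174, pp. 1837 -- 1883, 2011.

\bibitem{BV}
D. Badziahin, S. Velani, Multiplicatively badly approximable numbers and
generalised Cantor sets. {\it Advances in Math.}, V. 228(5),
pp. 2766 -- 2796, 2011.

\bibitem{BFS}
R. Broderick, L. Fishman, D. Simmons, Quantitative results using variants of
Schmidt's game: dimension bounds, arithmetic progressions, and more.
arXiv:1703.09015.

\bibitem{FSU}
L. Fishman, D. Simmons, M. Urba\'nski, Diophantine approximation and the
geometry of limit sets in Gromov hyperbolic metric spaces. arXiv:1301.5630.

\bibitem{GS}
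E. S. Golod, I. R. Shafarevich, On the class field tower.
{\it Izv. Akad. Nauk SSSR Ser. Mat.}, V. 28, pp. 261 -- 272, 1964.

\bibitem{miller}
J. S. Miller, Two notes on subshifts. {\it Proc. Amer. Math. Soc.}, V. 140(5),
pp. 1617 -- 1622, 2012.

\bibitem{RS}
M. Rosenfeld, A. Shen, Local obstructions in sequences revisited. Preprint,
2025, arXiv:2503.20529.

\bibitem{schmidt}
W. Schmidt, On badly approximable numbers and certain games.
{\it Trans. Amer. Math. Soc.}, V. 123, pp. 178 -- 199, 1966.

\end{thebibliography}
\end{document}
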